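\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\kernel}{\mathsf{N}}
\newcommand{\range}{\mathsf{R}}
\newcommand{\domain}{\mathsf{D}}
\newcommand{\Rad}[1]{\big\|\big(#1\big)\big\|_{\mathrm{Rad}}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kato's problem in Banach spaces via a random walk]
{Kato's square root problem in Banach spaces\\ via a random walk}
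\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen, McIntosh and Portal proved that a perturbed Hodge--Dirac operator in
$L^p(\R^n;X^N)$ has an $H^\infty$ functional calculus if and only if it is
$R$-bisectorial. In their theorem $p$ runs through an open interval, and $X$ is a UMD
space such that $X$ and $X^*$ have the Rademacher maximal function property. We give a
short proof which works for a single exponent $p$ and for every UMD space $X$. An
absorption argument smooths the square function, and a random walk with shrinking steps
turns the smooth averages into a martingale. The vector-valued estimates then follow from
the multiplier theorem and Stein's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kato's square root problem for divergence form operators with bounded measurable
coefficients was solved in $L^2(\R^n)$ by P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and
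Ph.~Tchamitchian \cite{AHLMT}. A.~Axelsson, S.~Keith and A.~McIntosh \cite{AKM} recast the
solution as a quadratic estimate for perturbed Hodge--Dirac operators. T.~Hyt\"onen,
A.~McIntosh and P.~Portal \cite{HMP} then carried the method over to the Bochner spaces
$L^p(\R^n;X^N)$, where there is no Hilbert space estimate to start from. Their main theorem
says that such an operator has an $H^\infty$ functional calculus as soon as its resolvents
are $R$-bounded, for all $p$ in an open interval. Besides the UMD property, they assume that
$X$ and $X^*$ have the RMF property, that is, that the Rademacher maximal function is
bounded. They leave open the case of a general UMD space.

The later work known to us has built on this proof or changed the setting. More general
operators were treated in \cite{HMP2}, with the core of the argument taken from \cite{HMP}.
Hyt\"onen and McIntosh \cite{HM}, and more simply Auscher and S.~Stahlhut \cite{AS}, showed
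that $R$-bisectoriality spreads from one exponent to its neighbours, after which the theorem
for an interval can be applied. D.~Frey, McIntosh and Portal \cite{FMP} found another route,
through tent spaces and adapted Hardy spaces. It concerns $X=\C$ and coefficients which are
accretive in $L^2$.

Our purpose is to give a simpler proof of the main theorem of \cite{HMP}. The proof uses
neither the RMF property nor a second exponent, so it also settles the case of a general UMD
space (Theorem~\ref{thm:main} and Corollary~\ref{cor:HMP}).

Most of the length of \cite{HMP} has two causes. Dyadic averages have to be compared with
smooth ones in randomized norms. Also, the principal part at a given scale is not constant
on the dyadic cubes of that scale, and Hyt\"onen and M.~Kemppainen \cite{HK} have shown that
a Carleson embedding for general coefficients of this kind is equivalent to RMF. We avoid
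both problems by two observations.
\begin{enumerate}
\item A resolvent identity allows us to put a smoothing operator in front of each term of
the square function. The error is a small multiple of the square function itself, and is
absorbed (Lemma~\ref{lem:absorb}). What remains has a pointwise bounded kernel.
\item The smoothing operators can be chosen to be the conditional expectations of a random
walk. Evaluated along the walk, the principal part is an \emph{adapted} sequence, and for
such sequences Carleson's inequality holds in every UMD space.
\end{enumerate}
No dyadic cubes appear. We do not need Figiel's shift estimates, the vector-valued Schur and
Poincar\'e inequalities, off-diagonal $R$-bounds, the Rademacher maximal function,
interpolation, or the Hodge decomposition.

We have not seen these two observations used for Kato's problem, but the remaining ideas
are borrowed. The overall scheme (a high-frequency estimate, a principal part, test functions
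made with the resolvent, and a decomposition into cones) is that of
\cite{HLM,AHLMT,AKM,HMP}. Operators of the form $\Pi B$ were advocated by Auscher, Axelsson
and McIntosh \cite{AAM}. Realizing averages as conditional expectations on a path space is a
classical device of G.-C.~Rota and E.~M.~Stein \cite{Stein}. The adapted Carleson inequality
goes back to J.~Bourgain's estimate for paraproducts (see \cite{FW}), and Hyt\"onen
\cite{Hyt} used it to remove RMF from the non-homogeneous $Tb$ theorem. We include a proof of
the version that we need.

Section~\ref{sec:prelim} lists the standard results that we quote. In
Section~\ref{sec:results} we state the theorem and reduce it to one quadratic estimate. The
walk is introduced in Section~\ref{sec:walk}, and in Section~\ref{sec:principal} the estimate
is reduced to its principal part. Section~\ref{sec:embedding} contains Carleson's inequality.
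Its hypothesis is verified in Section~\ref{sec:Tb}, which completes the proof.

\section{Preliminaries}\label{sec:prelim}

Banach spaces are complex and non-zero. We write $a\lesssim b$ if $a\le Cb$ with a constant
$C$ independent of the quantities being estimated. The general facts below can be found in
\cite{HNVW,KuW}.

Let $(\eps_k)$ be independent random signs, with expectation $\Exp_\eps$. For a finite
sequence $(g_k)$ in a Bochner space $L^p$, over whichever measure space is at hand, put
\[
  \Rad{g_k}:=\Big(\Exp_\eps\Big\|\sum_k\eps_kg_k\Big\|_p^p\Big)^{1/p}.
\]
This norm does not increase when terms are removed. By the \emph{Khintchine--Kahane
inequalities}, all moments of a random sum $\sum_k\eps_kx_k$ in a Banach space are
comparable. By the \emph{contraction principle}, applied at each point,
$\Rad{b_kg_k}\lesssim\sup_k\|b_k\|_\infty\Rad{g_k}$ for bounded scalar functions $b_k$.
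Working entry by entry, we get the same for matrix functions of a fixed size.

A family $\mathscr T$ of operators on $L^p$ is \emph{$R$-bounded} if
$\Rad{T_kg_k}\lesssim\Rad{g_k}$ for all $T_k\in\mathscr T$. If $X$ is a UMD space and
$1<p<\infty$, then $X^*$ and $L^p(\R^n;X^N)$ are UMD spaces. They are reflexive, and the
adjoints of an $R$-bounded family on such a space are again $R$-bounded. We use the following
two estimates.

\begin{theorem}[Multiplier theorem \cite{Bourgain,Zimmermann}]\label{thm:mult}
Let $X$ be a UMD space and $1<p<\infty$. If $m$ is smooth on $\R^n\setminus\{0\}$ and
$|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|\le M$ for all $\alpha\in\{0,1\}^n$, then the Fourier
multiplier with symbol $m$ has norm $\lesssim M$ on $L^p(\R^n;X)$. The multiplier with symbol
$1_{[0,\infty)^n}$, a product of Riesz projections, is also bounded.
\end{theorem}

\begin{theorem}[Stein's inequality \cite{Bourgain}]\label{thm:stein}
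Let $X$ be a UMD space and $1<p<\infty$. The conditional expectations of a filtration on a
probability space are $R$-bounded on the $X$-valued $L^p$ space, with a bound depending only
on $p$ and $X$.
\end{theorem}

A closed operator $H$ is \emph{bisectorial} if the resolvents $R_t:=(I+itH)^{-1}$, $t\in\R$,
exist and are uniformly bounded, and \emph{$R$-bisectorial} if they are $R$-bounded. The
same is then true of
\[
  P_t:=(I+t^2H^2)^{-1}=\tfrac12(R_t+R_{-t}),\qquad Q_t:=tHP_t=\tfrac i2(R_t-R_{-t}).
\]
If $\psi$ is holomorphic on a sufficiently wide bisector around the real axis, with power
decay at $0$ and $\infty$, then $\psi(H)$ is defined by the Cauchy integral. We say that $H$
has an \emph{$H^\infty$ calculus} if it is bisectorial and
$\|\psi(H)\|\lesssim\|\psi\|_\infty$ for all such $\psi$ on some bisector of angle less than
$\pi/2$.

\begin{theorem}[Kalton, Kunstmann, Weis]\label{thm:KKW}
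Let $X$ be a UMD space, $1<p<\infty$, and let $H$ be bisectorial in $L^p(\R^n;X^N)$.
\begin{enumerate}
\item[(a)] If $H$ has an $H^\infty$ calculus, then it is $R$-bisectorial.
\item[(b)] Suppose that $H$ is $R$-bisectorial and that, uniformly in $t_0>0$ and $K\in\N$,
\begin{equation}\label{eq:quad}
  \big\|(Q_{2^{-k}t_0}u)_{k=0}^K\big\|_{\mathrm{Rad}}\lesssim\|u\|_p,\qquad u\in\range(H).
\end{equation}
If the adjoint $H'$ satisfies the corresponding estimate in $L^{p'}(\R^n;(X^*)^N)$, then $H$
has an $H^\infty$ calculus.
\end{enumerate}
\end{theorem}

For sectorial operators see \cite[Theorem~5.3]{KW} and \cite[Theorem~12.17]{KuW}. The
bisectorial form is quoted in \cite{HMP} as well, and we recall why it holds. For (a), apply
the sectorial result to $H^2$, and use $Q_t=\operatorname{sgn}(H)\,t\sqrt{H^2}P_t$. For (b),
the space splits as $\kernel(H)\oplus\overline{\range(H)}$ and $Q_t$ vanishes on
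$\kernel(H)$. So \eqref{eq:quad} holds for all $u$, and likewise for $H'$. With an absolute
constant $c$,
\[
  \langle\psi(H)u,v\rangle=c\int_1^2\sum_{k\in\Z}
  \big\langle\psi(H)Q_{2^kt}^2\,Q_{2^kt}u,\;Q_{2^kt}'v\big\rangle\frac{\ud t}{t}.
\]
The operators $\psi(H)Q_t^2$ with $\|\psi\|_\infty\le1$ are $R$-bounded, since the Cauchy
formula expresses them as integrals of $\lambda(\lambda-H)^{-1}$ against measures of bounded
mass. It remains to insert random signs and use H\"older's inequality.

\section{Statement of the results}\label{sec:results}

Let $\Pi=\sum_{\nu=1}^n\Pi_\nu\partial_\nu$ have constant coefficients
$\Pi_\nu\in\bddlin(\C^N)$, and suppose that
\begin{equation}\label{eq:cube}
  \Pi^3=-\Delta\Pi.
\end{equation}
In terms of the symbol $\hat\Pi(\xi)=i\sum_\nu\xi_\nu\Pi_\nu$, this says that
$\hat\Pi(\xi)^3=|\xi|^2\hat\Pi(\xi)$. We let $\Pi$ act in $L^p(\R^n;X^N)$ on the domain
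$\{u:\Pi u\in L^p\}$. It is closed, and truncation and mollification show that
$C_c^\infty(\R^n;\C^N)\otimes X$ is a core. Let $B$ be a matrix function with
$B,B^{-1}\in L^\infty(\R^n;\bddlin(\C^N))$, and put
\[
  H:=\Pi B,\qquad \domain(H)=B^{-1}\domain(\Pi),\qquad \range(H)=\range(\Pi).
\]

\begin{theorem}\label{thm:main}
Let $X$ be a UMD space and $1<p<\infty$. Then $H$ has an $H^\infty$ calculus in
$L^p(\R^n;X^N)$ if and only if it is $R$-bisectorial there.
\end{theorem}

The setting of \cite{HMP} is as follows. Let $N=n_1+n_2$. Let $D$ be a homogeneous first
order operator with constant coefficients in $\bddlin(\C^{n_1},\C^{n_2})$ which satisfies
$DD^*D=-\Delta D$, and let $A_i,A_i^{-1}\in L^\infty(\R^n;\bddlin(\C^{n_i}))$ for $i=1,2$.
The perturbed Hodge--Dirac operators, with their natural domains, are
\[
  \Pi_B=\begin{pmatrix}0&A_1D^*A_2\\ D&0\end{pmatrix},\qquad
  \Pi_{B^*}=\begin{pmatrix}0&D^*\\ A_2DA_1&0\end{pmatrix}.
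\]

\begin{corollary}\label{cor:HMP}
Let $X$ be a UMD space and $1<p<\infty$. If one of $\Pi_B$, $\Pi_{B^*}$ is $R$-bisectorial in
$L^p(\R^n;X^N)$, then both have an $H^\infty$ calculus there. Conversely, if one of them has
an $H^\infty$ calculus, then both are $R$-bisectorial.
\end{corollary}

Applied to each $p$ in an interval $(p_-,p_+)$, this gives \cite[Theorem~3.1]{HMP}.

\begin{proof}
Put $\Pi=\left(\begin{smallmatrix}0&D^*\\ D&0\end{smallmatrix}\right)$ and
$B=\operatorname{diag}(A_1,A_2)$. The identity $DD^*D=-\Delta D$ and its adjoint give
\eqref{eq:cube}. The operator $UHU^{-1}$ equals $\Pi_B$ for $U=\operatorname{diag}(A_1,I)$,
and equals $\Pi_{B^*}$ for $U=\operatorname{diag}(I,A_2)$. Both properties are invariant under
similarity, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Take $D=\nabla$, $A_1=I$ and $A_2=A$. The first diagonal entry of $\Pi_B^2$ is
$L=-\operatorname{div}A\nabla$. If $\Pi_B$ is $R$-bisectorial, then
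$\operatorname{sgn}(\Pi_B)$ is bounded by the corollary. As in \cite[Corollary~2.11]{AKM},
this is the Kato estimate $\|\sqrt Lu\|_p\eqsim\|\nabla u\|_p$ in $L^p(\R^n;X)$.
\end{remark}

All the work goes into the following estimate.

\begin{proposition}\label{prop:main}
Let $X$ be a UMD space and $1<p<\infty$. If $H=\Pi B$ is $R$-bisectorial in $L^p(\R^n;X^N)$,
then \eqref{eq:quad} holds.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Theorem~\ref{thm:KKW}(a). Suppose that $H$ is $R$-bisectorial. For the
bilinear duality, its adjoint is $H'=B^T\Pi'$, where
$\Pi'=-\sum_\nu\Pi_\nu^T\partial_\nu$ also satisfies \eqref{eq:cube}. The operator $H'$ is
$R$-bisectorial in $L^{p'}(\R^n;(X^*)^N)$, and it is similar to $\Pi'B^T$.
Proposition~\ref{prop:main}, applied to $\Pi B$ and to $\Pi'B^T$, gives the hypotheses of
Theorem~\ref{thm:KKW}(b).
\end{proof}

From now on we assume the hypotheses of Proposition~\ref{prop:main}. Since $H$ commutes with
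the pointwise action of every rank one operator on $X$, so do its resolvents. Hence they are
the tensor extensions of the resolvents of $H$ in $L^p(\R^n;\C^N)$, which exist and are
uniformly bounded. We fix $t_0$ and $K$, and write
\[
  t_k:=2^{-k}t_0,\qquad s_k:=\delta t_k,\qquad P_k:=P_{t_k},\qquad Q_k:=Q_{t_k}.
\]
Randomized norms run over $0\le k\le K$, and no constant will depend on $t_0$ or $K$. The
number $\delta\in(0,1]$ will be chosen in Lemma~\ref{lem:absorb}. Until then, constants are
also independent of $\delta$.

\section{A random walk and the unperturbed operator}\label{sec:walk}

Let $Z_1,Z_2,\ldots$ be independent and uniformly distributed on $[-1,1]^n$. The walk started
from $y\in\R^n$ at time $j$ is
\[
  y_k:=y+\sum_{j<i\le k}s_iZ_i,\qquad j\le k\le\infty.
\]
We denote its law by $\Prob^{j,y}$ and the expectation by $\Exp^{j,y}$. The end point is
\[
  y_\infty=y_k+s_kY_k,\qquad Y_k:=\sum_{i\ge1}2^{-i}Z_{k+i}\in[-1,1]^n .
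\]
All the $Y_k$ have the same law, whose Fourier transform
$\prod_{\nu}\prod_{i\ge1}\sin(2^{-i}\xi_\nu)/(2^{-i}\xi_\nu)$ decays faster than any power of
$|\xi|$. So this law has an even density $\varphi\in C_c^\infty(\R^n)$, supported in
$[-1,1]^n$. (The one-dimensional example is classical; see \cite{Fabius}.) Our smoothing
operators are
\[
  S_kg(y):=\int\varphi_k^y(x)g(x)\ud x=\Exp^{k,y}g(y_\infty),\qquad
  \varphi_k^y(x):=s_k^{-n}\varphi\Big(\frac{x-y}{s_k}\Big).
\]

Let $E_k$ be the conditional expectation given the walk up to time $k$. Thus $E_k$
integrates out $Z_{k+1},Z_{k+2},\ldots$, and
\begin{equation}\label{eq:mart}
  E_k\big[g(y_\infty)\big]=S_kg(y_k).
\end{equation}
Unless a starting point is specified, paths are given the $\sigma$-finite measure
$\mu:=\int_{\R^n}\Prob^{0,y}\ud y$. When the steps $Z_i$ are fixed, each $y_k$ is a translate of
$y_0$. So under $\mu$ each $y_k$, including $y_\infty$, is distributed according to Lebesgue
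measure, and we may use $y_\infty$ in place of $y_0$ as the variable of integration. Stein's
and Doob's inequalities hold in $L^p(\mu)$, by integration over $y$.

An expression such as $S_kg(y_k)$ is a function of the path, and its norms are taken with
respect to $\mu$. The first lemma lets us pass between $\R^n$ and the space of paths.

\begin{lemma}\label{lem:transfer}
For $g_k\in L^p(\R^n;X^N)$ we have
\[
  \Rad{S_k^2g_k}\le\Rad{S_kg_k(y_k)}\lesssim\Rad{g_k}.
\]
\end{lemma}

\begin{proof}
Put $x=y_\infty$. Since $\varphi$ is even, the average of $S_kg_k(y_k)=S_kg_k(x-s_kY_k)$ over
the steps is $S_k^2g_k(x)$. So the first bound is Jensen's inequality. The second is Stein's
inequality, by \eqref{eq:mart}.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $u\in L^p(\R^n;X^N)$.
\begin{enumerate}
\item[(a)] For $z\in\R^n$ and any points $v_k\in[-1,1]^n$,
\[
  \Rad{S_ku(\cdot-s_kv_k+s_kz)-S_ku(\cdot-s_kv_k)}\lesssim(1+|z|)^n\|u\|_p .
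\]
\item[(b)] There is an $R$-bounded family $(W_k)$ such that $\Rad{W_ku}\lesssim\|u\|_p$ and
\begin{equation}\label{eq:high}
  (I-S_k^2)u=s_k\Pi W_ku=s_kHB^{-1}W_ku\qquad\text{if }u\in\range(\Pi).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that symbols $m_k$ satisfy
\begin{equation}\label{eq:symbol}
  |\xi|^{|\alpha|}|\partial^\alpha m_k(\xi)|\le M\min(|\xi|,|\xi|^{-1}),\qquad
  \alpha\in\{0,1\}^n.
\end{equation}
Then Theorem~\ref{thm:mult} applies to $\sum_k\eps_km_k(s_k\xi)$, uniformly in the signs. So
the multipliers $T_k$ with symbols $m_k(s_k\xi)$ satisfy $\Rad{T_ku}\lesssim M\|u\|_p$. For
(a), take $m_k(\xi)=e^{-iv_k\cdot\xi}(e^{iz\cdot\xi}-1)\hat\varphi(\xi)$. Since $\hat\varphi$
is a Schwartz function, \eqref{eq:symbol} holds with $M\lesssim(1+|z|)^n$.

For (b), let $W_k$ have the symbol $m(s_k\xi)$, where
\[
  m(\xi):=|\xi|^{-2}\big(1-\hat\varphi(\xi)^2\big)\hat\Pi(\xi).
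\]
As $1-\hat\varphi^2$ vanishes to second order at the origin, $m$ satisfies
\eqref{eq:symbol}. This gives the bound for $\Rad{W_ku}$. By \eqref{eq:cube} we have
$\hat\Pi m\hat\Pi=(1-\hat\varphi^2)\hat\Pi$. This proves \eqref{eq:high} for $u=\Pi v$ with $v$
in the core, and the general case follows because $\Pi$ is closed.

The $R$-boundedness comes from the usual argument for symbols of bounded variation. By
\eqref{eq:symbol}, the function $\partial_1\cdots\partial_nm$ is integrable, and for almost
every $\xi$,
\[
  m(s_k\xi)=\int_{\R^n}(\partial_1\cdots\partial_nm)(\eta)\,
  1_{[0,\infty)^n}(\xi-\eta/s_k)\ud\eta .
\]
The multipliers with symbols $1_{[0,\infty)^n}(\xi-\eta/s_k)$ are obtained from a single
bounded operator by conjugating with the functions $e^{i\eta\cdot x/s_k}$. By the contraction
principle they form an $R$-bounded family. Now integrate over $\eta$.
\end{proof}

\section{Reduction to the principal part}\label{sec:principal}

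We use \eqref{eq:high} twice, to insert $S_k^2$ first on the left of $Q_k$ and then on its
right.

\begin{lemma}[Absorption]\label{lem:absorb}
If $\delta$ is small enough, then for all $u\in L^p(\R^n;X^N)$,
\[
  \Rad{Q_ku}\lesssim\|u\|_p+\Rad{S_k^2Q_ku}.
\]
\end{lemma}

\begin{proof}
The identity
$\frac{2z}{1+4z^2}=\big(\frac12+\frac32\cdot\frac1{1+4z^2}\big)\frac{z}{1+z^2}$ gives
$Q_{k-1}=\frac12Q_k+\frac32P_{k-1}Q_k$. Since $Q_ku\in\range(\Pi)$, we can apply
\eqref{eq:high} to this function. As $s_kP_{k-1}H=\frac\delta2Q_{k-1}$ on $\domain(H)$, we get
\[
  Q_{k-1}u=\tfrac12Q_ku+\tfrac32P_{k-1}S_k^2Q_ku+\tfrac34\delta\,Q_{k-1}B^{-1}W_kQ_ku,
  \qquad 1\le k\le K.
\]
The families $(P_{k-1})$ and $(Q_{k-1}B^{-1}W_k)$ are $R$-bounded, uniformly in $\delta$. Take
randomized norms, and add the one missing term $\|Q_Ku\|_p\lesssim\|u\|_p$. This yields
\[
  \Rad{Q_ku}\le C\|u\|_p+C\Rad{S_k^2Q_ku}+(\tfrac12+C\delta)\Rad{Q_ku}.
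\]
The sums are finite, so the last term can be absorbed when $C\delta\le\frac14$.
\end{proof}

We now fix such a $\delta$, and allow constants to depend on it. The next lemma uses only the
scalar resolvent bounds, through E.~B.~Davies' method of exponential weights \cite{Davies}.

\begin{lemma}\label{lem:kernel}
There are $c>0$ and continuous matrix functions $\kappa_k$ with
$|\kappa_k(y,z)|\lesssim e^{-c|z|}$ such that
\[
  S_kQ_kS_kg(y)=\int_{\R^n}\kappa_k(y,z)\,g(y+s_kz)\ud z,\qquad g\in L^p(\R^n;X^N).
\]
\end{lemma}

\begin{proof}
We work in $L^p(\R^n;\C^N)$. If $\rho$ is a bounded real Lipschitz function, then
multiplication by $e^{\pm\rho}$ preserves $\domain(H)$, and
$e^\rho He^{-\rho}=H-\sum_\nu(\partial_\nu\rho)\Pi_\nu B$. By a Neumann series, there is $a>0$
such that the operators $e^\rho R_{\pm t_k}e^{-\rho}$, and hence $e^\rho Q_ke^{-\rho}$, are
uniformly bounded whenever $\|\nabla\rho\|_\infty\le a/t_k$.

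The kernel of $S_kQ_kS_k$ at $(y,y')$ is the matrix which sends $v\in\C^N$ to
\[
  \int\varphi_k^y\,Q_k(\varphi_k^{y'}v)\ud x
  =\int e^{-\rho}\varphi_k^y\,(e^\rho Q_ke^{-\rho})(e^\rho\varphi_k^{y'}v)\ud x .
\]
It is continuous in $(y,y')$. Choose $\rho(x)=at_k^{-1}\min(|x-y'|,|y-y'|)$. Then
$\rho\le a\sqrt n$ on the support of $\varphi_k^{y'}$, and $\rho\ge a|y-y'|/t_k-a\sqrt n$ on
the support of $\varphi_k^y$. By H\"older's inequality, the kernel is bounded by a multiple of
\[
  e^{-a|y-y'|/t_k}\|\varphi_k^y\|_{p'}\|\varphi_k^{y'}\|_p\lesssim s_k^{-n}e^{-a|y-y'|/t_k}.
\]
Substituting $y'=y+s_kz$ gives the claim for scalar functions, with $c=a\delta$. It extends to
$X$-valued functions by linearity and density.
\end{proof}

The \emph{principal part} is the uniformly bounded, continuous matrix function
\[
  \gamma_k(y):=\int_{\R^n}\kappa_k(y,z)\ud z .
\]

\begin{theorem}\label{thm:T1}
For $u\in\range(\Pi)$ we have
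\[
  \Rad{S_kQ_ku(y_k)-\gamma_k(y_k)S_ku(y_k)}\lesssim\|u\|_p .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:kernel} with $g=S_ku$, the $k$th term equals
\[
  S_kQ_k(I-S_k^2)u(y_k)+\int\kappa_k(y_k,z)\big[S_ku(y_k+s_kz)-S_ku(y_k)\big]\ud z .
\]
By \eqref{eq:high}, $Q_k(I-S_k^2)u=\delta(I-P_k)B^{-1}W_ku$. So Lemma~\ref{lem:transfer}, the
$R$-boundedness of $(P_k)$ and Lemma~\ref{lem:mult}(b) bound the randomized norm of the first
part by a multiple of $\Rad{W_ku}\lesssim\|u\|_p$.

In the second part, take the integral in $z$ outside the norm, and replace $\kappa_k(y_k,z)$ by
$e^{-c|z|}$ using the contraction principle. Fix the steps of the walk, and write
$y_k=x-s_kY_k$ with $x=y_\infty$. Lemma~\ref{lem:mult}(a), with $v_k=Y_k$, now gives the bound
$\int e^{-c|z|}(1+|z|)^n\ud z\,\|u\|_p\lesssim\|u\|_p$, uniformly in the steps.
\end{proof}

\section{Carleson's inequality along the walk}\label{sec:embedding}

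The Carleson condition that we shall verify asks only that a sum of squares be bounded with
positive probability. This is enough for the embedding.

\begin{theorem}\label{thm:carleson}
Let $c_0,\ldots,c_K$ be bounded Borel functions $\R^n\to[0,\infty)$, and put
$\mathcal C_j:=\sum_{k=j}^Kc_k(y_k)^2$. Suppose that for some $\beta,\Lambda>0$,
\begin{equation}\label{eq:carleson}
  \Prob^{j,y}(\mathcal C_j\le\Lambda)\ge\beta\qquad
  \text{for all }0\le j\le K\text{ and }y\in\R^n.
\end{equation}
Then, with a constant depending only on $\beta$, $\Lambda$, $p$ and $X$,
\[
  \Rad{c_k(y_k)S_ku(y_k)}\lesssim\|u\|_p,\qquad u\in L^p(\R^n;X).
\]
\end{theorem}

\begin{proof}
We begin with the John--Nirenberg argument. Let
$F(\lambda):=\sup_{j,y}\Prob^{j,y}(\mathcal C_j>\lambda)$. For the walk started at $(j,y)$, let
$\tau$ be the first $k\le K$ with $\sum_{i=j}^kc_i(y_i)^2>\Lambda$. Such a $k$ exists with
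probability at most $1-\beta$, and then $\mathcal C_j\le\Lambda+\mathcal C_\tau$. The Markov
property at $\tau$ gives $F(\lambda+\Lambda)\le(1-\beta)F(\lambda)$ for $\lambda\ge0$. Hence
every moment of $\mathcal C_j$ under $\Prob^{j,y}$ is bounded uniformly in $j$ and $y$.

Fix $1<r<q<p$, and write $U:=u(y_\infty)$. Since $c_k(y_k)$ is known at time $k$, we have
$c_k(y_k)S_ku(y_k)=E_k[c_k(y_k)U]$. Apply Stein's inequality in $L^r(\Prob^{j,y};X)$, then
Khintchine's inequality, and then H\"older's inequality with the moment bound:
\begin{equation}\label{eq:local}
\begin{split}
  \Exp^{j,y}\Exp_\eps\Big\|\sum_{k=j}^K\eps_kc_k(y_k)S_ku(y_k)\Big\|^r
  &\lesssim\Exp^{j,y}\Big[\Exp_\eps\Big|\sum_{k=j}^K\eps_kc_k(y_k)\Big|^r\|U\|^r\Big]\\
  &\lesssim\Exp^{j,y}\big[\mathcal C_j^{r/2}\|U\|^r\big]
   \lesssim\big(\Exp^{j,y}\|U\|^q\big)^{r/q}.
\end{split}
\end{equation}

We finish by the argument of the Garsia--Neveu lemma \cite{Garsia}. Put $G_{-1}:=0$ and
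\[
  G_k:=\Big(\Exp_\eps\Big\|\sum_{i=0}^k\eps_ic_i(y_i)S_iu(y_i)\Big\|^r\Big)^{1/r},\qquad
  h:=\max_{0\le k\le K}\big(E_k\|U\|^q\big)^{1/q}.
\]
The sequence $(G_k)$ is adapted and non-decreasing, and $G_K\in L^p(\mu)$. By the triangle
inequality, the Markov property and \eqref{eq:local},
\[
  E_j(G_K-G_{j-1})\lesssim\big(E_j\|U\|^q\big)^{1/q}\le E_jh .
\]
For $\lambda>0$, the set $\{G_K>\lambda\}$ is the disjoint union of the sets
$\Omega_j:=\{G_{j-1}\le\lambda<G_j\}$, and $\Omega_j$ is determined at time $j$. Therefore
\[
  \int(G_K-\lambda)_+\ud\mu\le\sum_{j=0}^K\int_{\Omega_j}(G_K-G_{j-1})\ud\mu
  \lesssim\int_{\{G_K>\lambda\}}h\ud\mu .
\]
Multiply by $\lambda^{p-2}$ and integrate over $\lambda>0$. This gives
$\|G_K\|_p^p\lesssim\int hG_K^{p-1}\ud\mu$, and so $\|G_K\|_p\lesssim\|h\|_p$. Doob's inequality
in $L^{p/q}(\mu)$ gives $\|h\|_p\lesssim\|U\|_p=\|u\|_p$. By Kahane's inequality, $\|G_K\|_p$ is
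comparable to the norm to be estimated.
\end{proof}

\section{The Carleson estimate for the principal part}\label{sec:Tb}

Let $V:=\sum_\nu\range(\Pi_\nu)\subseteq\C^N$. Every function in $\range(\Pi)$ takes its values
in $V\otimes X$, so only the restriction of $\gamma_k$ to $V$ matters. We treat one row at a
time. For $1\le\ell\le N$, define $a_k^\ell(y)\in V$ by
\[
  \big(\gamma_k(y)v\big)_\ell=\big(v,a_k^\ell(y)\big),\qquad v\in V,
\]
where $(\cdot,\cdot)$ is the inner product of $\C^N$. For $\sigma>0$ and a unit vector
$w\in V$, we keep the part of this row which lies in a narrow cone around $w$:
\[
  c_k^{\ell,w}(y):=\begin{cases}
    |a_k^\ell(y)|&\text{if }\big|a_k^\ell(y)-|a_k^\ell(y)|w\big|\le\sigma|a_k^\ell(y)|,\\
    0&\text{otherwise.}\end{cases}
\]
It follows at once that
\begin{equation}\label{eq:cone}
  |\gamma_k(y)v|\ge c_k^{\ell,w}(y)\big(\Re(v,w)-\sigma|v|\big),\qquad v\in V.
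\end{equation}

\begin{proposition}\label{prop:Tb}
There are $\sigma,\beta,\Lambda>0$ such that the functions $c_k=c_k^{\ell,w}$ satisfy
\eqref{eq:carleson} for every $\ell$ and every unit vector $w\in V$.
\end{proposition}

The proof rests on the following test functions.

\begin{lemma}\label{lem:test}
Let $0\le j\le K$ and $y\in\R^n$, and let $w\in V$ be a unit vector. There is a function
$f\in L^p(\R^n;V)$ such that, with $\Theta_j:=\sum_{k=j}^K|\gamma_k(y_k)S_kf(y_k)|^2$,
\[
  |S_jf(y)-w|\le\tfrac14,\qquad \Exp^{j,y}|f(y_\infty)|^p\lesssim1,\qquad
  \Exp^{j,y}\Theta_j^{p/2}\lesssim1 .
\]
The constants do not depend on $j$, $y$ or $w$.
\end{lemma}

\begin{proof}
Write $w=\sum_\nu\Pi_\nu b_\nu$ with $|b_\nu|\lesssim1$. Fix $\eta\in C_c^\infty(\R^n)$ equal to
$1$ near $[-1,1]^n$. For $\theta>0$, define the $\C^N$-valued functions
\[
  g(x):=\Pi\Big[\eta\Big(\frac{x-y}{s_j}\Big)\sum_\nu(x-y)_\nu\,b_\nu\Big],\qquad
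  f:=R_{\theta s_j}g=g-i\theta s_j\Pi Bf .
\]
Then $g=w$ on the support of $\varphi_j^y$, and $f\in\range(\Pi)$. The resolvent bound gives
\[
  \|f\|_p+\theta s_j\|Hf\|_p\lesssim\|g\|_p\lesssim s_j^{n/p}.
\]
In particular $\Exp^{j,y}|f(y_\infty)|^p=\int\varphi_j^y|f|^p\ud x\lesssim1$. Integration by
parts gives
\[
  |S_jf(y)-w|=\theta s_j\Big|\int\varphi_j^y\,\Pi Bf\ud x\Big|
  \lesssim\theta s_j\|\nabla\varphi_j^y\|_{p'}\|f\|_p\lesssim\theta .
\]
We fix $\theta$ so that the left side is at most $\frac14$. Then
\[
  \|Q_kf\|_p=t_k\|P_kHf\|_p\lesssim2^{j-k}s_j^{n/p}.
\]
Apply Theorem~\ref{thm:T1} to $f\otimes e$, where $e\in X$ is a unit vector. With Khintchine's
inequality, we obtain
\[
  \Big(\int\Theta_j^{p/2}\ud\mu\Big)^{1/p}\lesssim\|f\|_p+\sum_{k=j}^K\|S_kQ_kf\|_p
  \lesssim s_j^{n/p}.
\]

It remains to pass from $\mu$ to the single starting point $y$, and one step of the walk does
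this. Let $\Theta_{j+1}$ be the sum $\Theta_j$ without its term $k=j$. It depends only on the
path from time $j+1$ on. Under $\Prob^{j,y}$, the point $y_{j+1}$ is uniformly distributed on a
cube of volume $s_j^n$. Hence
\[
  \Exp^{j,y}\Theta_{j+1}^{p/2}\le s_j^{-n}\int_{\R^n}\Exp^{j+1,y'}\Theta_{j+1}^{p/2}\ud y'
  =s_j^{-n}\int\Theta_{j+1}^{p/2}\ud\mu\lesssim1 .
\]
The omitted term is $|\gamma_j(y)S_jf(y)|^2\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Tb}]
Fix $j$, $y$ and $w$. We work under $\Prob^{j,y}$, with $f$ as in Lemma~\ref{lem:test}. By that
lemma we can choose $\sigma\in(0,1)$, independently of $j$, $y$ and $w$, so that
$\sigma\Exp^{j,y}|f(y_\infty)|\le\frac14$. The real random variable
\[
  M:=\Re\big(f(y_\infty),w\big)-\sigma|f(y_\infty)|
\]
then satisfies $\Exp^{j,y}M\ge\frac12$ and $\Exp^{j,y}|M|^p\lesssim1$. Consider the event
\[
  \mathcal G:=\{E_kM>\tfrac14\text{ for all }j\le k\le K\}.
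\]
Splitting its complement according to the first $k$ with $E_kM\le\frac14$, we see that
$\Exp^{j,y}[M1_{\mathcal G^c}]\le\frac14$. So
\[
  \tfrac14\le\Exp^{j,y}[M1_{\mathcal G}]\lesssim\Prob^{j,y}(\mathcal G)^{1/p'},
\]
and $\Prob^{j,y}(\mathcal G)\ge2\beta$ for some uniform $\beta>0$.

By \eqref{eq:mart} and Jensen's inequality,
$\Re(S_kf(y_k),w)-\sigma|S_kf(y_k)|\ge E_kM$. On $\mathcal G$, the inequality \eqref{eq:cone}
therefore gives $c_k(y_k)\le4|\gamma_k(y_k)S_kf(y_k)|$ for $j\le k\le K$, so that
$\mathcal C_j\le16\,\Theta_j$. By Lemma~\ref{lem:test} and Chebyshev's inequality, there is a
uniform $\Lambda$ with $\Prob^{j,y}(16\,\Theta_j>\Lambda)\le\beta$. Thus
$\Prob^{j,y}(\mathcal C_j\le\Lambda)\ge2\beta-\beta=\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $u\in\range(H)=\range(\Pi)$. Lemma~\ref{lem:absorb}, Lemma~\ref{lem:transfer} and
Theorem~\ref{thm:T1} give, in this order,
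\begin{align*}
  \Rad{Q_ku}&\lesssim\|u\|_p+\Rad{S_k^2Q_ku}\\
  &\le\|u\|_p+\Rad{S_kQ_ku(y_k)}\\
  &\lesssim\|u\|_p+\Rad{\gamma_k(y_k)S_ku(y_k)}.
\end{align*}
Let $\mathcal N$ be a finite $\sigma$-net in the unit sphere of $V$. Then
$|a_k^\ell|\le\sum_{w\in\mathcal N}c_k^{\ell,w}$ everywhere. Since $S_ku$ takes its values in
$V\otimes X$, we may replace $\gamma_k$ by the matrix with rows $\overline{a_k^\ell}$. The
contraction principle then gives
\[
  \Rad{\gamma_k(y_k)S_ku(y_k)}\lesssim\sum_{\ell=1}^N\sum_{w\in\mathcal N}
  \Rad{c_k^{\ell,w}(y_k)S_ku(y_k)}.
\]
By Proposition~\ref{prop:Tb} and Theorem~\ref{thm:carleson}, applied in the UMD space $X^N$,
each of these finitely many terms is at most a multiple of $\|u\|_p$. This proves
\eqref{eq:quad}, and with it Theorem~\ref{thm:main} and Corollary~\ref{cor:HMP}.
\end{proof}

\begin{remark}
Both additional hypotheses of \cite{HMP} come from the Carleson embedding used there. In
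Theorem~\ref{thm:carleson} the coefficient $c_k(y_k)$ is known at time $k$, and this removes
both. It makes one-sided information such as \eqref{eq:carleson} improve to bounds for all
moments, so no second exponent is needed. It also lets the coefficient pass inside $E_k$, so
Stein's inequality takes the place of the Rademacher maximal function. The necessity of RMF
in \cite{HK} concerns coefficients which are not adapted, and our argument says nothing about
whether UMD implies RMF.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAM} P.~Auscher, A.~Axelsson, A.~McIntosh, On a quadratic estimate related to the
Kato conjecture and boundary value problems, \emph{Contemp. Math.} 505 (2010), 105--129.

\bibitem{AHLMT} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh, Ph.~Tchamitchian, The solution
of the Kato square root problem for second order elliptic operators on $\R^n$,
\emph{Ann. of Math.} 156 (2002), 633--654.

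\bibitem{AS} P.~Auscher, S.~Stahlhut, Remarks on functional calculus for perturbed first order
Dirac operators, arXiv:1303.5047.

\bibitem{AKM} A.~Axelsson, S.~Keith, A.~McIntosh, Quadratic estimates and functional calculi of
perturbed Dirac operators, \emph{Invent. Math.} 163 (2006), 455--497.

\bibitem{Bourgain} J.~Bourgain, Vector-valued singular integrals and the $H^1$--BMO duality, in
\emph{Probability Theory and Harmonic Analysis}, Dekker, 1986, 1--19.

\bibitem{Davies} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University
Press, 1989.

\bibitem{Fabius} J.~Fabius, A probabilistic example of a nowhere analytic $C^\infty$-function,
\emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 173--174.

\bibitem{FW} T.~Figiel, P.~Wojtaszczyk, Special bases in function spaces, in \emph{Handbook of
the Geometry of Banach Spaces}, Vol.~I, North-Holland, 2001, 561--597.

\bibitem{FMP} D.~Frey, A.~McIntosh, P.~Portal, Conical square function estimates and functional
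calculi for perturbed Hodge--Dirac operators in $L^p$, \emph{J. Anal. Math.} 134 (2018);
arXiv:1407.4774.

\bibitem{Garsia} A.~M.~Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent
Progress}, Benjamin, 1973.

\bibitem{HLM} S.~Hofmann, M.~Lacey, A.~McIntosh, The solution of the Kato problem for divergence
form elliptic operators with Gaussian heat kernel bounds, \emph{Ann. of Math.} 156 (2002),
623--631.

\bibitem{Hyt} T.~Hyt\"onen, The vector-valued nonhomogeneous $Tb$ theorem, \emph{Int. Math.
Res. Not.} (2014); arXiv:0809.3097.

\bibitem{HK} T.~Hyt\"onen, M.~Kemppainen, On the relation of Carleson's embedding and the
maximal theorem in the context of Banach space geometry, \emph{Math. Scand.} 109 (2011);
arXiv:1002.2876.

\bibitem{HM} T.~Hyt\"onen, A.~McIntosh, Stability in $p$ of the $H^\infty$-calculus of
first-order systems in $L^p$, arXiv:1003.5456.

\bibitem{HMP} T.~Hyt\"onen, A.~McIntosh, P.~Portal, Kato's square root problem in Banach spaces,
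\emph{J. Funct. Anal.} 254 (2008), 675--726; arXiv:math/0703012.

\bibitem{HMP2} T.~Hyt\"onen, A.~McIntosh, P.~Portal, Holomorphic functional calculus of
Hodge--Dirac operators in $L^p$, \emph{J. Evol. Equ.} 11 (2011), 71--105; arXiv:0907.2274.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, L.~Weis, \emph{Analysis in Banach
Spaces}, Vols.~I and II, Springer, 2016 and 2017.

\bibitem{KW} N.~J.~Kalton, L.~Weis, The $H^\infty$-calculus and sums of closed operators,
\emph{Math. Ann.} 321 (2001), 319--345.

\bibitem{KuW} P.~C.~Kunstmann, L.~Weis, Maximal $L_p$-regularity for parabolic equations,
Fourier multiplier theorems and $H^\infty$-functional calculus, in Lecture Notes in Math. 1855,
Springer, 2004, 65--311.

\bibitem{Stein} E.~M.~Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley
Theory}, Princeton University Press, 1970.

\bibitem{Zimmermann} F.~Zimmermann, On vector-valued Fourier multiplier theorems, \emph{Studia
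Math.} 93 (1989), 201--222.

\end{thebibliography}

\end{document}
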